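\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\biex{\ensuremath{\mathrm{biex}}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\E{\mathbb{E}}

\title{The error term in the generalized\\ Erd\H os--Stone--Simonovits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,H,F)$ be the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. Gerbner and Palmer proved that $\ex(n,H,F)\le \ex(n,H,K_k)+o(n^{|H|})$, where $k=\chi(F)$. We replace the error term by $O(n^{|H|-\delta})$ for all graphs $H$, where $\delta>0$ depends only on $F$. For a class of graphs $H$ that includes all bipartite graphs we reduce it to $O((\biex(n,F)+1)n^{|H|-2})$, where $\biex(n,F)$ is the Tur\'an number of the decomposition family of $F$. This is best possible for every $F$ without a color-critical edge. Such a bound was previously known under the assumption that the nearly extremal graphs are close to being complete $(k-1)$-partite, which fails even for some trees $H$. For the same class we show that every extremal graph for $\ex(n,H,K_k)$ is a blow-up of a graph of bounded order.
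\end{abstract}

\noindent
{\bf Keywords:} generalized Tur\'an numbers, decomposition family, blow-ups

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. Write $\cN(H,G)$ for the number of copies of $H$ in $G$ and $|H|$ for the number of vertices of $H$. The \emph{generalized Tur\'an number}
\[
\ex(n,H,F)
\]
is the maximum of $\cN(H,G)$ over all $F$-free graphs $G$ on $n$ vertices. The choice $H=K_2$ gives the ordinary Tur\'an number. Zykov \cite{zykov} determined the function when $H$ and $F$ are cliques, and Alon and Shikhelman \cite{AS} began its study for general pairs of graphs. The literature is surveyed in \cite{survey}.

By the Erd\H os--Stone--Simonovits theorem, forbidding a $k$-chromatic graph instead of $K_k$ allows only $o(n^2)$ more edges. Alon and Shikhelman \cite{AS} proved the analogue for counting cliques, and Gerbner and Palmer extended it to all graphs $H$ using the regularity lemma.

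\begin{theorem}[Gerbner, Palmer, \cite{GP}]\label{old}
If $H$ is a graph and $\chi(F)=k$, then
\[
\ex(n,H,F)\le \ex(n,H,K_k)+o(n^{|H|}).
\]
\end{theorem}

For some graphs $H$ the error term is well understood. The \emph{decomposition family} $\cD(F)$ consists of the subgraphs of $F$ induced by two color classes of a proper $k$-coloring. As in \cite{ABP}, let $\biex(n,F)$ be the largest number of edges in an $n$-vertex graph containing no member of $\cD(F)$. For $2\le r<k$, Ma and Qiu \cite{MQ} proved
\begin{equation}\label{maqiu}
\ex(n,K_r,F)=\ex(n,K_r,K_k)+\biex(n,F)\cdot\Theta(n^{r-2}).
\end{equation}
Gerbner \cite{Ger} obtained the error term $O(\biex(n,F)n^{|H|-2})$ whenever $\chi(H)<k$ and $H$ is \emph{weakly $F$-Tur\'an-stable}. This means that every $F$-free graph with $\ex(n,H,F)-o(n^{|H|})$ copies of $H$ differs from a complete $(k-1)$-partite graph in $o(n^2)$ edges.

This assumption holds when $k$ is large compared to $H$ (see \cite{Yang}), but it can fail already for bipartite $H$ and $F=K_3$. Gy\H ori, Pach and Simonovits \cite{GPS} found bipartite graphs $H$ whose extremal triangle-free graphs are not bipartite. Grzesik, Gy\H ori, Salia and Tompkins \cite{GGST} described trees for which blow-ups of $K_2$ and of $C_5$ are both far from extremal; see also \cite{GGJ}. For such graphs we know of no general improvement of Theorem~\ref{old}.

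In this paper we bound the error term without any assumption on the extremal graphs. Our first result saves a power of $n$ for all $H$ and $F$.

\begin{theorem}\label{general}
If $H$ is a graph and $\chi(F)=k\ge 2$, then
\[
\ex(n,H,F)\le \ex(n,H,K_k)+O\left(n^{|H|-1}+n^{|H|}\left(\frac{\ex(n,K_k,F)}{n^k}\right)^{1/(k-1)}\right).
\]
In particular, if $F$ has a proper $k$-coloring with all classes of size at most $\ell$, then the error term is $O(n^{|H|-\delta})$ with $\delta=1/((k-1)\ell^{k-1})$.
\end{theorem}

For $H=K_k$ the error is exactly $\ex(n,K_k,F)$, so an optimal error term for all $H$ would determine the order of magnitude of this function. That problem is open even for $F=K_{1,2,2}$; see Goenka \cite{Goe}. Our main result shows that for many graphs $H$ the error is instead governed by $\biex(n,F)$.

For $k\ge 3$, call a graph $H$ \emph{$k$-pendant} if it is $K_k$-free and one of its components has a proper coloring with colors $1,\dots,k-1$ in which the neighborhood of some vertex is non-empty and monochromatic. The following graphs are $k$-pendant.
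\begin{enumerate}
\item Every bipartite graph with at least one edge.
\item Every graph with chromatic number less than $k$ and a vertex of degree $1$.
\item Every graph with chromatic number less than $k-1$ and a non-isolated vertex that lies in no triangle (give its neighbors a new color).
\item The disjoint union of any of these with an arbitrary $K_k$-free graph.
\end{enumerate}

\begin{theorem}\label{main}
If $\chi(F)=k\ge 3$ and $H$ is $k$-pendant, then
\[
\ex(n,H,F)\le \ex(n,H,K_k)+O\big((\biex(n,F)+1)\,n^{|H|-2}\big).
\]
\end{theorem}

If some proper $k$-coloring of $F$ has a class of size $\ell$, then this error term is $O(n^{|H|-1/\ell})$ by the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}. If $F$ has a \emph{color-critical edge}, i.e., an edge whose deletion lowers the chromatic number, then it is $O(n^{|H|-2})$. For every other $F$ we have $\biex(n,F)\ge1$, and the case $r=2$ of (\ref{maqiu}) shows that the bound is best possible. Note also that if $F$ contains $K_k$, then $\ex(n,H,F)\ge\ex(n,H,K_k)$, so Theorems~\ref{general} and~\ref{main} give two-sided estimates.

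The proof of Theorem~\ref{main} also shows that the extremal $K_k$-free graphs, which need not be $(k-1)$-partite, have a bounded description. A \emph{blow-up} of a graph is obtained by replacing its vertices with independent sets and its edges with complete bipartite graphs.

\begin{theorem}\label{blowup}
If $H$ is $k$-pendant, then there is a constant $M=M(H,k)$ such that every $n$-vertex $K_k$-free graph with $\ex(n,H,K_k)$ copies of $H$ is a blow-up of a graph on at most $M$ vertices.
\end{theorem}

Some hypothesis on $H$ is needed in Theorem~\ref{main}. If $F$ is $K_4$ minus an edge, then $\ex(n,K_3,F)\ge n^{2-o(1)}$ by the construction of Ruzsa and Szemer\'edi \cite{RS}, while the bound would be $O(n)$. When $\chi(F)=3$, the theorem covers every $H$ with at least one edge and $\chi(H)<\chi(F)$. When $\chi(F)\ge4$ we have not been able to decide whether the bound holds for all such $H$. We also do not know whether the term $+1$ is necessary.

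In Section~\ref{general section} we prove Theorem~\ref{general}. In Section~\ref{limit section} we show that for $k$-pendant $H$ the limits of nearly extremal graphs have a finite structure. In Section~\ref{main section} we use this to prove Theorems~\ref{main} and~\ref{blowup}. Throughout, $h=|H|$ and $f=|F|$.

\section{A general bound on $\ex(n,H,F)$}\label{general section}

Let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism, and let $\pi$ be the supremum of $t(H,G)$ over all $K_k$-free graphs $G$. An \emph{embedding} is an injective homomorphism, so $H$ has $|\mathrm{Aut}(H)|\,\cN(H,G)$ embeddings into $G$.

A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$, where $(\Omega,\mu)$ is a standard probability space. We put $t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\,dx$. A graph is a graphon on a finite space. Suppose $t(K_k,W)=0$. Choose $x_1,\dots,x_n\in\Omega$ independently and join $i$ to $j$ with probability $W(x_i,x_j)$. The resulting graph is almost surely $K_k$-free, and the expected number of embeddings of $H$ into it is $(n)_h\,t(H,W)$, where $(n)_h=n(n-1)\cdots(n-h+1)$. It follows that
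\begin{equation}\label{density}
t(H,W)\le\pi \qquad\text{and}\qquad (n)_h\,\pi\le|\mathrm{Aut}(H)|\,\ex(n,H,K_k)\le \pi n^h .
\end{equation}

The next statement is a quantitative form, for cliques, of the supersaturation theorem of Halfpap and Palmer \cite{HP}. Its proof adds a deletion step to the sampling argument of Erd\H os and Simonovits \cite{ES}.

\begin{prop}\label{supersat}
Every graph $G$ satisfies $t(H,G)\le\pi+2^{k-1}h^2\,t(K_k,G)^{1/(k-1)}$.
\end{prop}

\begin{proof}
We may assume that $\tau=t(K_k,G)$ is positive. Choose vertices $v_1,\dots,v_m$ of $G$ independently and uniformly, and let $G'$ be the graph on $\{1,\dots,m\}$ in which $ij$ is an edge when $v_iv_j\in E(G)$. Then $\E\, t(H,G')\ge t(H,G)-h^2/m$, and the expected number of copies of $K_k$ in $G'$ is at most $m^k\tau$. Delete an edge from each of these copies. Each deletion destroys at most $h^2m^{h-2}$ homomorphisms from $H$, and the remaining graph is $K_k$-free. Therefore,
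\[
\pi\ge t(H,G)-\frac{h^2}{m}-h^2m^{k-2}\tau .
\]
Now take $m=\lceil\tau^{-1/(k-1)}\rceil\le2\tau^{-1/(k-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
An $n$-vertex $F$-free graph $G$ has $t(K_k,G)\le k!\,\ex(n,K_k,F)/n^k$. Thus the first statement follows from Proposition~\ref{supersat} and (\ref{density}). Erd\H os \cite{Er} proved that an $n$-vertex $k$-uniform hypergraph containing no complete $k$-partite hypergraph with classes of size $\ell$ has $O(n^{k-1/\ell^{k-1}})$ edges. Applying this to the hypergraph of $k$-cliques of $G$ gives the second statement.
\end{proof}

\section{Structure of the extremal graphons}\label{limit section}

From now on $k\ge3$ and $H$ is $k$-pendant. Fix a component $H_0$ of $H$, a proper coloring of $H_0$ with colors $1,\dots,k-1$, and an edge $ab$ of $H_0$ such that all neighbors of $a$ have color $1$. As $H$ is $K_k$-free, we have $\pi\ge t(H,H)>0$. Call a graphon $W$ \emph{extremal} if $t(K_k,W)=0$ and $t(H,W)=\pi$. Every component of $H$ has positive density in such a graphon. The use of graphons in stability arguments follows Pikhurko \cite{Pik}.

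\begin{prop}\label{step}
For every extremal graphon $W$ there is a partition of $\Omega$ into finitely many measurable sets $\Omega_p$ such that on each $\Omega_p\times\Omega_{p'}$ either $W=0$ almost everywhere or $W=1$ almost everywhere.
\end{prop}

We first show that every edge of $W$ lies in many copies of $H$. A second-order perturbation of the measure will then show that two vertices with nearly equal neighborhoods have equal neighborhoods. Until the last paragraph of the proof, $W$ is an extremal graphon with values in $\{0,1\}$.

We write $N(u)=\{w:W(u,w)=1\}$ and ignore null sets. A set $A\subseteq\Omega$ \emph{contains $K_s$} if the $s$-cliques in $A^s$ have positive measure, and it is \emph{independent} if it does not contain $K_2$. Every set $J$ of positive measure has an independent subset of positive measure. Indeed, let $s$ be maximal such that $J$ contains $K_s$. Almost every $(s-1)$-clique in $J$ has an independent common neighborhood in $J$, and these common neighborhoods are not almost all null.

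We will also use a standard consequence of Jensen's inequality, applied to one coordinate at a time.

\begin{lemma}\label{jensen}
Let $E$ be a set of measure $\gamma$ in a product of $s$ probability spaces. Choose $\ell_i\ge1$ points from the $i$th space, all independently. Then all $\ell_1\cdots\ell_s$ tuples formed from these points lie in $E$ with probability at least $\gamma^{\ell_1\cdots\ell_s}$.
\end{lemma}

In particular, suppose that the cliques in $A_1\times\dots\times A_{k-1}$ have positive measure. Then so do the homomorphisms from any subgraph of $H_0$ that map the vertices of color $i$ into $A_i$ for each $i$.

\begin{lemma}\label{cliques}
For almost every $u$, the set $N(u)$ contains $K_{k-2}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $0\le s\le k-3$ and an independent set $I$ of positive measure such that for every $u\in I$ the largest clique contained in $N(u)$ is $K_s$. Put $r=k-1-s\ge2$. Split each vertex into $r$ twins by passing to $\Omega\times\{1,\dots,r\}$, and join $I\times\{i\}$ completely to $I\times\{j\}$ for all $i\ne j$. Almost every clique meeting these sets has at most $r$ vertices in them and at most $s$ other vertices, so the density of $K_k$ is still zero.

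By Lemma~\ref{jensen}, the $(k-1)$-cliques with a vertex in each $I\times\{i\}$ have positive measure. Hence so do the homomorphisms from $H_0$ that map $a$ into $I\times\{1\}$ and $b$ into $I\times\{2\}$. These are new, as $I$ was independent. Thus the density of $H$ has increased, contradicting (\ref{density}).
\end{proof}

For a measurable function $g\colon\Omega\to[0,1]$ put
\[
d(g)=\sum_{i\in V(H)}\int\prod_{l\in N_H(i)}g(x_l)\prod_{lm\in E(H-i)}W(x_l,x_m)\,dx .
\]
We identify sets with their indicator functions, so $d(A)$ is the density of copies of $H$ through a vertex with neighborhood $A$. Call $g$ \emph{admissible} if its support $\{g>0\}$ does not contain $K_{k-1}$.

Let $A$ be an admissible set. Multiply $\mu$ by $1-\lambda$ and add a new point of mass $\lambda$ with neighborhood $A$. The density of $K_k$ remains zero, and the density of $H$ becomes $\pi+\lambda(d(A)-h\pi)+O(\lambda^2)$. Thus $d(A)\le h\pi$, and consequently $d(g)\le h\pi$ for all admissible $g$. Call an admissible function \emph{optimal} if $d(g)=h\pi$. Almost every neighborhood $N(u)$ is admissible, and the average of $d(N(u))$ is $h\pi$. Therefore, almost every neighborhood is optimal.

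\begin{lemma}\label{optimal}
Every optimal function is the indicator of a maximal admissible set, and this set contains $K_{k-2}$. The family of optimal sets is compact in the metric $\mu(A\triangle B)$.
\end{lemma}

\begin{proof}
Suppose that $g\le g'$ and that $J=\{g<g'\}$ has positive measure. By Lemma~\ref{cliques}, the $(k-1)$-cliques with first vertex in $J$ have positive measure. Hence so do the homomorphisms from $H-a$ that map all neighbors of $a$ into $J$. This gives $d(g)<d(g')$. It follows that an optimal function is the indicator of its support $A$, and that $A$ is a maximal admissible set.

By Lemma~\ref{cliques}, $\Omega$ is not admissible, so $\Omega\setminus A$ has an independent subset $I$ of positive measure. By maximality $A\cup I$ contains $K_{k-1}$. Thus $A$ contains $K_{k-2}$.

Finally, every sequence of optimal sets has a subsequence $A_n$ converging weakly in $L^2(\Omega)$ to some $g\colon\Omega\to[0,1]$. For each $s$, the indicators of $A_n^s$ converge weakly to $g(x_1)\cdots g(x_s)$, as we see by testing against product functions. Therefore, $g$ is admissible and $d(g)=h\pi$. So $g$ is the indicator of an optimal set $A$, and $\mu(A_n\triangle A)=\mu(A_n)+\mu(A)-2\mu(A_n\cap A)\to0$.
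\end{proof}

For sets $A,B$ and distinct vertices $i,j$ of $H$, let $q_{ij}(A,B)$ be the measure of the set of homomorphisms from $H-i-j$ to $W$ that map $N_H(i)\setminus\{j\}$ into $A$ and $N_H(j)\setminus\{i\}$ into $B$. Clearly,
\begin{equation}\label{lipschitz}
|q_{ij}(A,B)-q_{ij}(A',B')|\le h\big(\mu(A\triangle A')+\mu(B\triangle B')\big).
\end{equation}
Two optimal sets are \emph{compatible} if their intersection does not contain $K_{k-2}$. Since $t(K_k,W)=0$, the sets $N(u)$ and $N(w)$ are compatible for almost every edge $uw$.

\begin{lemma}\label{compatible}
There is $\theta>0$ such that all compatible optimal sets $A,B$ satisfy $\mu(A\triangle B)\ge\theta$ and $q_{ab}(A,B)\ge\theta$.
\end{lemma}

\begin{proof}
The compatible pairs form a closed subset of a compact space, and both quantities are continuous. So it is enough to show that they are positive. We have $A\neq B$, because $A$ contains $K_{k-2}$. By the maximality of $A$, there is an independent set $I\subseteq A\setminus B$ of positive measure. By the maximality of $B$, the set $B\cup I$ contains $K_{k-1}$. Almost all of these cliques have exactly one vertex in $I$, so the cliques in $A\times B^{k-2}$ have positive measure.

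Hence a positive measure of homomorphisms from $H_0-a-b$ map color $1$ into $A$ and all other colors into $B$. Every neighbor of $a$ has color $1$, and no neighbor of $b$ does. Thus $q_{ab}(A,B)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Define
\[
Q(u,w)=\sum_{ij\notin E(H)}q_{ij}(N(u),N(w))+W(u,w)\sum_{ij\in E(H)}q_{ij}(N(u),N(w)),
\]
where the sums run over ordered pairs of distinct vertices. This function is symmetric, $0\le Q\le h^2$, and $\int Q(u,w)\,dw=(h-1)d(N(u))$ is almost everywhere constant. Write $Q[\varphi,\psi]=\iint Q(u,w)\varphi(u)\psi(w)\,du\,dw$.

Let $\varphi$ be bounded with $\int\varphi=0$, and replace $\mu$ by $(1+\lambda\varphi)\mu$ for small $\lambda$. The density of $K_k$ remains zero. As $d(N(u))$ is constant, the density of $H$ becomes $\pi+\frac12\lambda^2Q[\varphi,\varphi]+O(\lambda^3)$. Therefore, $Q[\varphi,\varphi]\le0$. By the Cauchy--Schwarz inequality, all bounded $\varphi,\psi$ with integral zero satisfy
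\begin{equation}\label{cs}
Q[\varphi,\psi]^2\le |Q[\varphi,\varphi]|\cdot|Q[\psi,\psi]| .
\end{equation}

Choose $0<\eta<\theta$ with $\sqrt{32h^5\eta}<\theta-h^3\eta$. By Lemma~\ref{optimal}, we can partition almost all of $\Omega$ into finitely many sets $\Omega_p$ of positive measure such that $\mu(N(u)\triangle N(u'))\le\eta$ whenever $u,u'$ lie in the same set. By Lemma~\ref{compatible}, each $\Omega_p$ is independent. So by (\ref{lipschitz}), the function $Q$ is within $2h^3\eta$ of a constant on $\Omega_p^2$.

Take sets $U,U'\subseteq\Omega_p$ and $Z\subseteq\Omega$ of positive measure, and put
\[
\varphi=\frac{1_U}{\mu(U)}-\frac{1_{U'}}{\mu(U')},\qquad \psi=\frac{1_Z}{\mu(Z)}-1 .
\]
Then $|Q[\varphi,\varphi]|\le8h^3\eta$ and $|Q[\psi,\psi]|\le4h^2$. Since $Q[\varphi,1]=0$, the number $Q[\varphi,\psi]$ is the average of $Q(u,w)-Q(u',w)$ over $U\times U'\times Z$. These three sets were arbitrary, so (\ref{cs}) gives
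\[
|Q(u,w)-Q(u',w)|\le\sqrt{32h^5\eta}
\]
for almost all $(u,u',w)\in\Omega_p^2\times\Omega$. On the other hand, by Lemma~\ref{compatible} and (\ref{lipschitz}), almost every such triple with $W(u,w)=1$ and $W(u',w)=0$ has $Q(u,w)-Q(u',w)\ge\theta-h^3\eta$. By the choice of $\eta$, we get $W(u,w)=W(u',w)$ almost everywhere on $\Omega_p^2\times\Omega$. As $W$ is symmetric, this proves the proposition for graphons with values in $\{0,1\}$.

Now let $W_0$ be any extremal graphon and let $W$ be the indicator of $\{W_0>0\}$. Then $W$ is also extremal. Bounding $W_0$ by $W$ on all edges of $H$ other than $ab$ gives
\[
0=t(H,W)-t(H,W_0)\ge\iint (W-W_0)(u,w)\,q_{ab}(N(u),N(w))\,du\,dw\ge\theta\iint(W-W_0).
\]
Thus $W_0=W$ almost everywhere.
\end{proof}

An extremal graphon is therefore described by a finite $K_k$-free graph $P$ with positive vertex weights $x_p=\mu(\Omega_p)$. After merging twins, we may assume that the vertices of $P$ have distinct neighborhoods. A maximal admissible set is a union of sets $\Omega_p$, so we regard the optimal sets as subsets of $V(P)$ and call them \emph{types}. Each $N_P(p)$ is a type, but there may be others. As a type $A$ is a maximal subset of $V(P)$ containing no $K_{k-1}$,
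\begin{equation}\label{types}
p\in A\quad\text{if and only if}\quad A\text{ and }N_P(p)\text{ are compatible.}
\end{equation}

\section{Counting $k$-pendant graphs in $F$-free graphs}\label{main section}

In this section $\chi(F)=k$ and $\Lambda=\biex(n,F)+1$. Let $V_1,\dots,V_s$ be disjoint sets of vertices of a graph. A vertex is \emph{$\epsilon$-heavy} for these sets if at least $\epsilon|V_1|\cdots|V_s|$ tuples in $V_1\times\dots\times V_s$ are cliques in its neighborhood. An edge is \emph{$\epsilon$-heavy} if the same holds for the common neighborhood of its ends.

\begin{lemma}\label{heavy}
For every $\epsilon>0$ there is $C=C(F,\epsilon)$ with the following property. Let $V_1,\dots,V_s$ be disjoint sets of size at least $C$ in an $n$-vertex $F$-free graph $G$.
\begin{enumerate}
\item If $s=k-1$, then at most $C\Lambda/n$ vertices are $\epsilon$-heavy.
\item If $s=k-2$, then at most $C\Lambda$ edges are $\epsilon$-heavy.
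\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is a heavy vertex or edge, respectively. Fix one, and choose $f$ vertices from each $V_i$ independently and uniformly. By Lemma~\ref{jensen}, with probability at least $\epsilon^{f^s}-sf^2/C$ they are distinct and form a complete $s$-partite graph in its (common) neighborhood. This probability is at least $\epsilon'=\epsilon^{f^s}/2$ when $C$ is large. By averaging, $G$ contains a complete $s$-partite graph with classes of size $f$ whose common neighborhood $S$ contains an $\epsilon'$-fraction of the heavy vertices or edges.

If $s=k-1$, then $|S|<f$, so there are at most $f/\epsilon'$ heavy vertices. Moreover, as $S$ is non-empty and $G$ is $F$-free, $F$ cannot be made $(k-1)$-colorable by deleting one vertex. Hence no member of $\cD(F)$ is a subgraph of a star, and $\Lambda\ge n$.

If $s=k-2$, then $G[S]$ contains no member of $\cD(F)$. When $|S|\ge f$, this remains true after adding isolated vertices. So in any case $G[S]$ has at most $\biex(n,F)+f^2$ edges.
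\end{proof}

The proof of the main theorem has two steps. First we turn an extremal graph into an exact blow-up of $P$ together with $o(n)$ further vertices. This step follows the stability method of Simonovits \cite{Sim}, as used in \cite{MQ,Ger}. The further vertices have types that are not neighborhoods in $P$, and the edges among them may be far too numerous to delete. In the second step we handle these edges by a random version of Zykov's symmetrization \cite{zykov}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the theorem is false. Then there is a sequence of $n$-vertex $F$-free graphs $G$ with $\cN(H,G)=\ex(n,H,F)$ and $n\to\infty$ such that
\begin{equation}\label{assumption}
\frac{\cN(H,G)-\ex(n,H,K_k)}{\Lambda n^{h-2}}\to\infty .
\end{equation}
We pass to subsequences freely. Constants may depend on the subsequence, but not on $n$.

We need two standard facts about graph limits (see \cite{Lov}). First, a subsequence converges to a graphon $W$, in the sense that $t(J,G)\to t(J,W)$ for every graph $J$. We have $t(K_k,W)=0$ by the theorem of Erd\H os quoted in Section~\ref{general section}, and then $t(H,W)=\pi$ by (\ref{density}) and (\ref{assumption}). So by Proposition~\ref{step}, $W$ is given by a graph $P$ with weights $x_p$. Second, this convergence is equivalent to convergence in the cut distance. As $W$ is a step function with values in $\{0,1\}$, it follows that $G$ differs in $o(n^2)$ edges from a blow-up of $P$ with classes of size $(x_p+o(1))n$.

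Discarding $o(n)$ vertices from these classes, we get disjoint sets $U_p$ of size $(x_p+o(1))n$ such that each vertex of $U_p$ is adjacent to all but $o(n)$ vertices of $U_{p'}$ if $pp'\in E(P)$, and to $o(n)$ of them otherwise. For each vertex $v$ of $G$, define $g_v\colon V(P)\to[0,1]$ by $g_v(p)=|N(v)\cap U_p|/|U_p|$. We view $g_v$ as a step function on $\Omega$. Uniformly in $v$, the number of embeddings of $H$ that use $v$ is $(d(g_v)+o(1))n^{h-1}$.

\begin{claim}\label{degree}
Every vertex $v$ satisfies $d(g_v)\ge h\pi-o(1)$.
\end{claim}

\begin{proof}
Choose $f$ vertices other than $v$ in some $U_p$, and replace the neighborhood of $v$ by their common neighborhood in $G-v$. The graph remains $F$-free, since a copy of $F$ through $v$ would miss one of the $f$ vertices, which could then replace $v$. Now $v$ is used by $(d(N_P(p))+o(1))n^{h-1}=(h\pi+o(1))n^{h-1}$ embeddings. The claim follows as $G$ is extremal.
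\end{proof}

There is a constant $\zeta>0$ with the following property. If $g\colon V(P)\to[0,1]$ satisfies $d(g)\ge h\pi-\zeta$ and $\{g>\zeta\}$ contains no $K_{k-1}$, then $g$ is within $1/(4f)$ of the indicator of a type in every coordinate. Indeed, a limit point of counterexamples with $\zeta\to0$ would be optimal, and so it would be a type by Lemma~\ref{optimal}.

Call $v$ \emph{bad} if $\{g_v>\zeta\}$ contains a $K_{k-1}$. A bad vertex is $(\zeta^{k-1}/2)$-heavy for some $k-1$ of the sets $U_p$, so there are $O(\Lambda/n)$ bad vertices by Lemma~\ref{heavy}. Give every bad vertex the type $N_P(p_0)$, for a fixed $p_0\in V(P)$. By Claim~\ref{degree}, we can give every other vertex $v$ the type that is within $1/(4f)$ of $g_v$. In particular, the vertices of $U_p$ get the type $N_P(p)$.

This partitions $V(G)$ into parts according to type. The part of type $N_P(p)$ has $(x_p+o(1))n$ vertices, and we call it \emph{large}. The other parts are \emph{small}. They have $o(n)$ vertices in total and contain no bad vertex. Define a graph $G_1$ on $V(G)$ as follows.
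\begin{enumerate}
\item Vertices with incompatible types are non-adjacent. In particular, each part is independent.
\item Vertices with compatible types are adjacent if at least one of them lies in a large part.
\item All other pairs are adjacent if and only if they are adjacent in $G$.
\end{enumerate}
By (\ref{types}), a vertex of type $A$ is joined in $G_1$ to the large part of $p$ exactly when $p\in A$.

\begin{claim}\label{clean}
The graph $G_1$ is $F$-free, and $\cN(H,G_1)\ge\cN(H,G)-O(\Lambda n^{h-2})$.
\end{claim}

\begin{proof}
Suppose $G_1$ contains a copy of $F$. Keep the vertices of this copy that lie in small parts. Choose the others again one by one, taking each from the set $U_p$ inside its part. Every neighbor that has already been placed is adjacent in $G$ to all but at most $|U_p|/(4f)$ vertices of $U_p$. So there is always a suitable choice, and we find $F$ in $G$, which is impossible.

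There are $O(\Lambda)$ edges of $G$ at bad vertices. Any other edge of $G$ that is missing from $G_1$ joins vertices whose types have a clique $p_1,\dots,p_{k-2}$ in common. Its ends have at least $|U_{p_i}|/2$ common neighbors in each $U_{p_i}$, so it is $2^{-k}$-heavy for these sets. By Lemma~\ref{heavy} there are $O(\Lambda)$ such edges. Each edge lies in $O(n^{h-2})$ copies of $H$.
\end{proof}

Passing to a subsequence, we may assume that the size of each part is either constant or tends to infinity. Split the parts of constant size into singletons, which keep their types and are small. Call the other parts \emph{growing}. Denote the resulting parts by $V_1,\dots,V_M$, where $M$ is a constant and the sizes $n_i=|V_i|$ satisfy $n_1\le\dots\le n_M$. For a graph $X$ on $\{1,\dots,M\}$, let $G_X$ be its blow-up with classes $V_1,\dots,V_M$.

Choose $v_i\in V_i$ independently and uniformly. Let $Y$ be the random graph on $\{1,\dots,M\}$ in which $ij$ is an edge when $v_iv_j\in E(G_1)$. Let $Y^i$ be obtained in the same way after replacing $v_i$ by an independent uniform vertex of $V_i$. For $i\ne j$ put
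\[
I_{ij}=\Pr[\,ij\in Y\triangle Y^i\,],\qquad\text{and let}\qquad R=\sum_{i\ne j}n_i\min(n_i,n_j)\,I_{ij},
\]
where the sum is over ordered pairs. Note that $I_{ij}=0$ unless $V_i$ and $V_j$ are both small and $V_i$ is growing. The next two claims show that passing to $G_Y$ and then removing its $k$-cliques costs little compared to $(R+\Lambda)n^{h-2}$, apart from a term $O(\Lambda n^{h-2})$. The third provides a gain of order $Rn^{h-2}$.

\begin{claim}\label{symmetrize}
$\E\,\cN(H,G_Y)\ge\cN(H,G_1)-o(1)Rn^{h-2}$.
\end{claim}

\begin{proof}
We obtain $G_Y$ from $G_1$ in $M$ steps. In step $i$, every vertex of $V_i$ receives the current neighborhood of $v_i$. Embeddings of $H$ that avoid $V_i$ are not affected. Fix a non-empty independent set $S\subseteq V(H)$ and a vertex $s\in S$, and consider the embeddings $\phi$ with $\phi^{-1}(V_i)=S$.

Before the step, call such an embedding \emph{safe} if $\phi(s)$ is adjacent to the images of all neighbors of $S$. Fix an embedding of $H-S$ outside $V_i$, and suppose that $y$ vertices of $V_i$ are adjacent to the images of all neighbors of $S$. This embedding has at most $y(n_i-1)_{|S|-1}$ safe extensions before the step. Its expected number of extensions after the step is $(y/n_i)(n_i)_{|S|}$, which is the same number. So the expected loss is at most the number of unsafe embeddings.

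An unsafe embedding uses two vertices $u,u'\in V_i$ and a vertex $w$ that is adjacent to exactly one of them. The expected number of such triples with $w\in V_j$ is $n_i^2n_jI_{ij}$, whether or not step $j$ has been carried out. Thus the total expected loss is $O(n^{h-3})\sum_{i\ne j}n_i^2n_jI_{ij}$. This is $o(1)Rn^{h-2}$, because $\max(n_i,n_j)=o(n)$ whenever $I_{ij}>0$.
\end{proof}

Let $D(Y)$ be the set of pairs $ij$ that are the two smallest elements of some $k$-clique of $Y$, and put $L(Y)=\sum_{ij\in D(Y)}n_in_j$. Neither $P$ contains $K_k$ nor does a type contain $K_{k-1}$, so each $k$-clique of $Y$ involves at least two small parts. Hence every pair in $D(Y)$ corresponds to two small parts.

\begin{claim}\label{remove}
For every $\epsilon>0$ there is $C_\epsilon$ such that $\E\,L(Y)\le\epsilon R+C_\epsilon\Lambda$ for large $n$.
\end{claim}

\begin{proof}
Fix $k$ of the parts. To simplify notation, call them $V_1,\dots,V_k$, where $n_1\le\dots\le n_k$. Let $\rho$ be the probability that $v_1,\dots,v_k$ form a clique. As $M$ is a constant and $\epsilon$ is arbitrary, it is enough to show
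\begin{equation}\label{target}
n_1n_2\rho\le k^3\epsilon R+O_\epsilon(\Lambda).
\end{equation}
This is trivial if $n_2=1$, so assume that $V_2,\dots,V_k$ are growing. Let $\beta_{ij}$ be the edge density of $G_1$ between $V_i$ and $V_j$. We distinguish two cases.

{\bf Case 1}: $\beta_{ij}\le1-k^{-2}$ for some $2\le i<j\le k$. Resampling first $v_i$ and then $v_j$ shows that $2\beta_{ij}(1-\beta_{ij})\le I_{ij}+I_{ji}$. Therefore,
\[
n_2^2\beta_{ij}\le k^2R .
\]
If $n_1=1$, then $n_1n_2\rho\le n_2\beta_{ij}\le k^2R/n_2$, which gives (\ref{target}) since $n_2\to\infty$. Otherwise all $k$ parts are growing. By Lemma~\ref{heavy}, only $O_\epsilon(\Lambda)$ edges between $V_i$ and $V_j$ are $\epsilon$-heavy for the other $k-2$ parts. Thus $\rho\le\epsilon\beta_{ij}+O_\epsilon(\Lambda)/(n_in_j)$, and (\ref{target}) follows.

{\bf Case 2}: $\beta_{ij}>1-k^{-2}$ for all $2\le i<j\le k$. For $u\in V_1$ and $j\ge2$, let $\beta_j(u)$ be the fraction of $V_j$ that is adjacent to $u$. If $\beta_j(u)>1-k^{-2}$ for all $j$, then $u$ is $\frac12$-heavy for $V_2,\dots,V_k$ by the union bound. By Lemma~\ref{heavy} there are $O(\Lambda/n)$ such vertices. The event that $v_1$ is one of them contributes $O(\Lambda)$ to $n_1n_2\rho$.

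If $v_1$ is not one of them and $v_1,\dots,v_k$ form a clique, then $v_1v_j\in E_j$ for some $j$, where $E_j$ is the set of edges $uw$ with $u\in V_1$, $w\in V_j$ and $\beta_j(u)\le1-k^{-2}$. Since $I_{j1}$ is the average of $2\beta_j(u)(1-\beta_j(u))$ over $u\in V_1$, we have
\[
|E_j|\le k^2n_j\sum_{u\in V_1}\beta_j(u)(1-\beta_j(u))\le k^2n_jn_1I_{j1}\le k^2R .
\]
The $k-2$ parts other than $V_1$ and $V_j$ are growing, so only $O_\epsilon(\Lambda)$ edges of $E_j$ are $\epsilon$-heavy for them. Hence each $j$ contributes at most $(\epsilon k^2R+O_\epsilon(\Lambda))/(n_1n_j)$ to $\rho$. Summing over $j$ gives (\ref{target}).
\end{proof}

Call a graph on $\{1,\dots,M\}$ a \emph{pattern} if it is $K_k$-free, its edges join only parts with compatible types, and it includes every compatible pair that involves a large part.

\begin{claim}\label{gain}
There is $c>0$ such that the following holds for large $n$. Let $V_i$ be small and growing, and let $X,X'$ be patterns that differ only in pairs containing $i$. If $ij\in X\triangle X'$, then
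\[
\cN(H,G_X)+\cN(H,G_{X'})\le2\,\ex(n,H,K_k)-c\,n_i\min(n_i,n_j)\,n^{h-2}.
\]
\end{claim}

\begin{proof}
By symmetry, assume $ij\in X\setminus X'$. All patterns agree at the large parts, so $V_j$ is small. Fix a large part $V_p$. We will move vertices from $V_p$ to $V_j$ in $G_X$, and from $V_j$ to $V_p$ in $G_{X'}$.

The number of embeddings of $H$ into the blow-up of $X$ with class sizes $z=(z_1,\dots,z_M)$ is the polynomial
\[
\Phi_X(z)=\sum_{\phi}\prod_{l=1}^M(z_l)_{|\phi^{-1}(l)|},
\]
where $\phi$ runs over the homomorphisms from $H$ to $X$. Let $\partial$ denote the derivative in the direction $e=e_j-e_p$ at the point $z=(n_1,\dots,n_M)$.

Each term of $\Phi_X-\Phi_{X'}$ comes from a map $\phi$ that sends an edge of $H$ to a pair $il\in X\triangle X'$, where $V_l$ is small. Up to sign, it is a product of $h$ linear factors, two of which are $z_i$ and $z_l$. Applying $\partial$ gives products of $h-1$ factors, one of which is $n_i$. Such a product is $o(n_in^{h-2})$ if it has another factor belonging to a small part. The remaining products arise when $\phi$ maps the ends of an edge to $i$ and $j$, maps all other vertices to large parts, and the factor $z_j$ is differentiated. They are positive, as $ij\in X\setminus X'$. By Lemma~\ref{compatible}, those with $\phi(a)=i$ and $\phi(b)=j$ sum to at least $(\theta-o(1))n_in^{h-2}$. Thus $\partial(\Phi_X-\Phi_{X'})\ge\frac12\theta n_in^{h-2}$.

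By Taylor's theorem there is a constant $C$ such that for $0\le m\le n_j$,
\[
\Phi_X(z+me)+\Phi_{X'}(z-me)\ge\Phi_X(z)+\Phi_{X'}(z)+m\left(\tfrac12\theta n_i-Cm\right)n^{h-2}.
\]
Put $\alpha=\min(1,\theta/(8C))$ and $m=\lceil\alpha\min(n_i,n_j)\rceil$. Then $m\le n_j$. As $n_i\to\infty$, we also have $m\le2\alpha n_i$, so $Cm\le\theta n_i/4$. The last term above is therefore at least $\frac14\alpha\theta n_i\min(n_i,n_j)n^{h-2}$. Both terms on the left count embeddings into $K_k$-free graphs on $n$ vertices. Dividing by $|\mathrm{Aut}(H)|$ proves the claim.
\end{proof}

Now choose $i\ne j$ with $n_i\min(n_i,n_j)I_{ij}\ge R/M^2$. Put $D=D(Y)\cup D(Y^i)$. Then $Y-D$ and $Y^i-D$ are patterns that differ only in pairs containing $i$. Deleting the pairs of $D$ destroys $O((L(Y)+L(Y^i))n^{h-2})$ copies of $H$ in $G_Y$ and $G_{Y^i}$. If $ij\in Y\triangle Y^i$, then either Claim~\ref{gain} applies to the two patterns, or $ij\in D$ and so $n_i\min(n_i,n_j)\le L(Y)+L(Y^i)$. Hence there is a constant $C'$ such that in every case
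\[
\frac{\cN(H,G_Y)+\cN(H,G_{Y^i})-2\,\ex(n,H,K_k)}{n^{h-2}}\le C'\big(L(Y)+L(Y^i)\big)-c\,n_i\min(n_i,n_j)\,1_{\{ij\in Y\triangle Y^i\}}.
\]
The graphs $Y$ and $Y^i$ have the same distribution. Taking expectations and applying Claim~\ref{symmetrize}, we get
\begin{equation}\label{final}
\cN(H,G_1)\le\ex(n,H,K_k)+\left(C'\,\E\,L(Y)-\frac{cR}{3M^2}\right)n^{h-2}
\end{equation}
for large $n$. By Claim~\ref{remove} with $\epsilon=c/(3C'M^2)$, the expression in parentheses is at most $C'C_\epsilon\Lambda$. Together with Claim~\ref{clean}, this contradicts (\ref{assumption}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Suppose there is a sequence of extremal $K_k$-free graphs $G$ in which the number of distinct neighborhoods tends to infinity. By (\ref{density}), a subsequence converges to an extremal graphon. So we can repeat the previous proof with $F=K_k$ up to (\ref{final}).

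A bad vertex, or an edge between vertices with incompatible types, would give a $K_k$ in $G$. Thus $G$ is a subgraph of the $K_k$-free graph $G_1$. By Lemma~\ref{compatible}, every edge of $G_1$ lies in a copy of $H$ whose other vertices are in large parts. As $G$ is extremal, it follows that $G=G_1$.

Since $Y$ is always $K_k$-free, we have $L(Y)=0$, and (\ref{final}) forces $R=0$. Then every $I_{ij}$ is zero, which means that the vertices of each $V_i$ have the same neighborhood. So along a subsequence $G$ has a bounded number of distinct neighborhoods, contrary to our assumption.
\end{proof}

\end{document}
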